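# Sharp kernel conditions for the Bourgain–Brezis–Mironescu theorem, including compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bourgain–Brezis–Mironescu (BBM) theorem has two halves: nonlocal energies converge to a Dirichlet energy, and sequences of bounded energy are compact. Gennaioli and Stefani characterized the kernels for which the first half holds along a subsequence. We characterize the kernels for which both halves hold, for every $1<p<\infty$ and with no structural assumption. For $1<p\le2$ it is enough to test on plane waves. For $p>2$ this test fails, and we find the correct one. For all $p\ge1$ we compute the exact amount of kernel mass that must be changed to destroy compactness. The results extend to bounded $C^1$ domains.

## 1. Setting and known results

Let $N\ge1$ and $1\le p<\infty$. Functions in $L^p=L^p(\mathbb R^N)$ are real-valued, and $\Delta_zu=u(\cdot+z)-u$. A *kernel* is a nonnegative $\sigma$-finite Borel measure on $\mathbb R^N\setminus\{0\}$. This includes all nonnegative $L^1_{\rm loc}$ densities. Given kernels $\rho_k$, put
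$$
K_k=|z|^{-p}\rho_k,\qquad F_k(u)=\int\|\Delta_zu\|_p^p\,dK_k(z),\qquad M_k=\int(1\wedge|z|)^p\,dK_k(z).
$$
Let $\mathcal S^p=W^{1,p}$ for $p>1$ and $\mathcal S^1=BV$. For a finite measure $\mu\ge0$ on $\mathbb S^{N-1}$ and $u\in L^p$, put
$$
D_\mu(u)=\int\|\partial_\sigma u\|_p^p\,d\mu(\sigma),\qquad h_\mu(\xi)=\int|\sigma\cdot\xi|^p\,d\mu(\sigma).
$$
Here $\|\partial_\sigma u\|_p\in[0,\infty]$ is defined by duality with test functions, so it is a total variation when $p=1$.

We call $(F_k)$ **compact** if every sequence with $\sup_k(\|u_k\|_p+F_k(u_k))<\infty$ is precompact in $L^p_{\rm loc}$. This property passes to subsequences, since $F_k(0)=0$. Following [GS], we call $(F_k)$ **coercive** if $u_k\to u$ in $L^p$ and $\liminf F_k(u_k)<\infty$ imply $u\in\mathcal S^p$.

**Convergence.** Sufficient conditions go back to [BBM, P1]. Gennaioli and Stefani [GS, Theorem 1.1] proved that a subsequence of $F_k$ converges on $\mathcal S^p$ to some $D_\mu$, pointwise and in the $\Gamma$-sense, if and only if a subsequence satisfies a condition equivalent to
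$$
\limsup_k M_k<\infty,\qquad K_k(\{|z|\ge\delta\})\to0\quad\text{for all }\delta>0.\tag{A}
$$
The quadratic and radial cases are in [DDP] and [F]. Liu and Zhang [LZ] extended the theorem to higher differences and Besov exponents, and showed that $\Gamma$-convergence alone forces (A). Sharp conditions for fractional limits are given in [DDGP].

**Compactness.** Condition (A) does not imply compactness, which is needed to pass from $\Gamma$-convergence to convergence of minimizers. Compactness is known for:

- radial mollifiers when $N\ge2$, and under an extra condition when $N=1$ [BBM, P2];
- dilates of one integrable kernel ([BP] for $p=1$, and [GS, Theorem 1.3]);
- kernels with suitable pointwise lower bounds [GS, Theorem 1.5];
- a fixed $K$ whose density is nonintegrable at the origin [JW, BS].

See also [DMT]. For $p=2$, Plancherel's theorem readily gives a criterion. For $p\neq2$, to my knowledge, no necessary and sufficient condition for sequences of kernels was known.

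## 2. Results

Define the *symbol*, which is the energy density of a plane wave, by
$$
\Psi_k(\xi)=\int|1-e^{i\xi\cdot z}|^p\,dK_k(z).
$$
The notation $k,|\xi|\to\infty$ means $\min(k,|\xi|)\to\infty$.

**Theorem 1.** Let $\rho_k$ be arbitrary kernels and $\mu\ge0$ a finite measure on $\mathbb S^{N-1}$.

**(a)** For $1\le p<\infty$ the following are equivalent, along the full sequence. We call this property $\mathrm{BBM}(\mu)$.

- (i) $F_k(u)\to D_\mu(u)$ for all $u\in C_c^\infty$.
- (ii) $F_k\to D_\mu$ pointwise on $\mathcal S^p$ and in the $\Gamma$-sense on all of $L^p$, and the liminf inequality holds under $L^1_{\rm loc}$ convergence.
- (iii) $\Psi_k\to h_\mu$ pointwise.

Under $\mathrm{BBM}(\mu)$, the sequence $(F_k)$ is coercive if and only if $h_\mu>0$ on $\mathbb S^{N-1}$. Compactness implies coercivity.

**(b)** Let $1<p\le2$. Then $\mathrm{BBM}(\mu)$ and compactness both hold if and only if
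$$
h_\mu>0\text{ on }\mathbb S^{N-1}\qquad\text{and}\qquad e^{-\Psi_k}\to e^{-h_\mu}\text{ uniformly on }\mathbb R^N.\tag{U}
$$

**(c)** Let $p>2$. Then $\mathrm{BBM}(\mu)$ and compactness both hold if and only if (iii) holds and there are Borel weights $w_k\ge0$ with
$$
\int w_k^{p/(p-2)}dK_k\le1,\qquad \lim_{k,|\xi|\to\infty}\int|1-e^{i\xi\cdot z}|^2w_k(z)\,dK_k(z)=\infty .
$$

**(d)** For every $p>2$ and $N\ge1$ there are kernels $\rho_k\in C_c^\infty$ that satisfy (U) for some $\mu$, but whose energies are not compact.

Part (a) is a modest refinement of [GS]. The main new content is (b)–(d). These parts rest on a criterion that requires no convergence at all. Put
$$
\Lambda_k(R)=\inf\int\Big(\sum_j a_j|1-e^{i\xi_j\cdot z}|^2\Big)^{p/2}dK_k(z),
$$
where the infimum is over finite families with $a_j\ge0$, $\sum a_j=1$ and $|\xi_j|\ge R$. This is nondecreasing in $R$, and
$$
\Lambda_k(R)\le\inf_{|\xi|\ge R}\Psi_k(\xi),\qquad\text{with equality if }p\le2,\tag{1}
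$$
by concavity of $t^{p/2}$.

**Theorem 2.** Let $1<p<\infty$ and let the kernels be arbitrary. Then $(F_k)$ is compact if and only if
$$
\lim_{R\to\infty}\ \liminf_{k\to\infty}\ \big(M_k+\Lambda_k(R)\big)=\infty.\tag{C}
$$
For $p=1$, condition (C) is necessary.

Theorem 2 also applies to nonlocal limits, and to a single, possibly singular, kernel.

The next result includes $p=1$. Put
$$
E_{\xi,T}=\{z:|1-e^{i\xi\cdot z}|>T|z|\},\qquad \beta=\lim_{T\to\infty}\ \liminf_{k,|\xi|\to\infty}\rho_k(E_{\xi,T}),
$$
and write $\|\cdot\|$ for total variation. The number $\beta$ does not depend on $p$.

**Theorem 3.** Let $1\le p<\infty$ and $\sup_k\|\rho_k\|<\infty$.

1. If finite kernels $\tilde\rho_k$ satisfy $\limsup\|\tilde\rho_k-\rho_k\|<\beta$, their energies are compact.
2. For every $b>\beta$ there are kernels $\tilde\rho_k\le\rho_k$ with $\|\tilde\rho_k-\rho_k\|\le b$ whose energies are not compact.

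In particular, $\beta>0$ implies compactness. Section 7 shows that this contains Ponce's radial case for $N\geq2$ and [GS, Theorem 1.3].

For an open set $\Omega$, put $\Omega_z=\Omega\cap(\Omega-z)$ and $F_k^\Omega(u)=\int\|\Delta_zu\|_{L^p(\Omega_z)}^p\,dK_k$.

**Theorem 4.** Let $1\le p<\infty$, assume $\mathrm{BBM}(\mu)$, and let $\Omega\ne\emptyset$ be a bounded connected open set of class $C^1$. Then $(F_k)$ is compact if and only if every sequence with $\sup_k(\|u_k\|_{L^p(\Omega)}+F_k^\Omega(u_k))<\infty$ is precompact in $L^p(\Omega)$. In that case there are $C$ and $k_0$ such that
$$
\|u-u_\Omega\|_{L^p(\Omega)}^p\le C\,F_k^\Omega(u)\qquad(k\ge k_0,\ u\in L^p(\Omega)),
$$
where $u_\Omega$ is the mean of $u$.

One case remains open: I do not know whether (C) is sufficient when $p=1$.

## 3. A nonlinear Plancherel inequality

The idea is to apply the unitary Fourier transform to the Mazur transform of $u$,
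$$
v=|u|^{p/2}\operatorname{sgn}u,\qquad \|v\|_2^2=\|u\|_p^p .
$$
We keep this notation throughout, and $v_k$ corresponds to $u_k$.

**Lemma 5.** Let $u\in L^p$ and $z\ne0$. Then
$$
\int|1-e^{i\xi\cdot z}|^p|\hat v(\xi)|^2d\xi\le C_p\|\Delta_zu\|_p^p\qquad(1<p\le2),\tag{2}
$$
$$
\int|1-e^{i\xi\cdot z}|^2|\hat v(\xi)|^2d\xi\le C_p\|u\|_p^{p-2}\|\Delta_zu\|_p^2\qquad(p>2),\tag{3}
$$
$$
t\int_{\{|1-e^{i\xi\cdot z}|>t\}}|\hat v(\xi)|^2d\xi\le4\|\Delta_zu\|_1\qquad(p=1,\ t>0).\tag{4}
$$

Inequality (2) is a discrete analogue of Mironescu's theorem that $u\mapsto|u|^a$ maps $W^{1,p}$ into $W^{a,p/a}$ for $0<a<1<p$ [Mi]. Its proof is a maximal function argument in the style of Hedberg. The use of the Mazur map in (3) is as in Matoušek's extrapolation argument [Ma].

*Proof.* The function $(1-|s|^{p/2}\operatorname{sgn}s)/(1-s)$ is bounded on $[-1,1)$. Hence, if $|u(y)|\le|u(x)|$ and $u(x)\neq0$,
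$$
|v(x)-v(y)|^2\le C_p|u(x)|^{p-2}|u(x)-u(y)|^2.\tag{5}
$$
For $p>2$, this and Hölder's inequality give $\|\Delta_zv\|_2^2\le C_p\|u\|_p^{p-2}\|\Delta_zu\|_p^2$, which is (3). For $p=2$, (2) is Plancherel's identity.

Let $1<p<2$, and define
$$
G(x)=\sup_{n\ge1}\frac1n\sum_{|j|\le n}|\Delta_zu(x+jz)|.
$$
Apply the Hardy–Littlewood maximal inequality in $\ell^p(\mathbb Z)$ on each orbit $x+\mathbb Zz$, and integrate over the slab $\{0\le x\cdot z<|z|^2\}$. This gives $\|G\|_p\le C_p\|\Delta_zu\|_p$. Telescoping gives $|u(x\pm nz)-u(x)|\le nG(x)$.

Split the integral $\|\Delta_{nz}v\|_2^2$ according to which of the two points has the larger value of $|u|$, and use that point as the integration variable. By (5),
$$
\|\Delta_{nz}v\|_2^2\le C_p\int_{\{u\ne0\}}|u|^p\min\Big\{1,\frac{n^2G^2}{|u|^2}\Big\}dx .
$$
For $a>0$, splitting at $n=1/a$ shows that $\sum_{n\ge1}n^{-1-p}\min\{1,n^2a^2\}\le C_pa^p$. Therefore
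$$
\sum_{n\ge1}n^{-1-p}\|\Delta_{nz}v\|_2^2\le C_p\|G\|_p^p\le C_p\|\Delta_zu\|_p^p.\tag{6}
$$
If $0<|\theta|\le\pi$ and $m=\lfloor\pi/|\theta|\rfloor$, then
$$
\sum_{n\ge1}\frac{|1-e^{in\theta}|^2}{n^{1+p}}\ge\frac{4\theta^2}{\pi^2}\sum_{n\le m}n^{1-p}\ge\frac{4\theta^2}{\pi^2}m^{2-p}\ge c_p|1-e^{i\theta}|^p .
$$
By periodicity, the inequality between the two outer expressions holds for all $\theta$. Taking $\theta=\xi\cdot z$ and using Plancherel's identity in (6) proves (2).

Let $p=1$. Then $|v(x)-v(y)|^2\le2|u(x)-u(y)|$, so $\|\Delta_{nz}v\|_2^2\le2n\|\Delta_zu\|_1$. Put $m=\lceil4/t\rceil$. If $|1-e^{i\theta}|>t$, then $|\frac1m\sum_{n=0}^{m-1}e^{in\theta}|\le\frac12$, and hence $\frac1m\sum_{n=0}^{m-1}|1-e^{in\theta}|^2\ge1$. The integral in (4) is thus at most
$$
\frac1m\sum_{n=0}^{m-1}\|\Delta_{nz}v\|_2^2\le(m-1)\|\Delta_zu\|_1\le\frac4t\|\Delta_zu\|_1.\qquad\square
$$

## 4. Proof of Theorem 2

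We drop the index $k$ when only one kernel is involved.

**Lemma 6.** If $p>2$ and $M<\infty$, then
$$
\Lambda(R)^{2/p}=\max_w\ \inf_{|\xi|\ge R}\int|1-e^{i\xi\cdot z}|^2w\,dK,
$$
where $w\ge0$ ranges over the unit ball of $L^{p/(p-2)}(K)$.

*Proof.* The functions $f_\xi(z)=|1-e^{i\xi\cdot z}|^2$ belong to $L^{p/2}(K)$. The number $d=\Lambda(R)^{2/p}$ is the distance in that space from $0$ to the convex hull of $\{f_\xi:|\xi|\ge R\}$. Hölder's inequality gives "$\ge$".

If $d>0$, separate this convex hull from the open ball of radius $d$ by the Hahn–Banach theorem. This gives $w$ of norm one with $\int f_\xi w\,dK\ge d$ for $|\xi|\ge R$, and we may replace $w$ by $|w|$. If $d=0$, take $w=0$. $\square$

**Lemma 7.** For $p\ge1$, $u\in L^p$, $r\ge1$ and every integer $m\ge1$,
$$
M^{1/p}\big(\|u\|_{L^p(B_r)}-m^{-1/p}\|u\|_p\big)_+\le3rm\,F(u)^{1/p}.
$$

*Proof.* Given $z\ne0$, let $n=\lceil2r/|z|\rceil\le3r/(1\wedge|z|)$. The balls $B_r+jnz$, $1\le j\le m$, are disjoint. On one of them the $L^p$ norm of $u$ is at most $m^{-1/p}\|u\|_p$. Thus
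$$
\|u\|_{L^p(B_r)}-m^{-1/p}\|u\|_p\le mn\|\Delta_zu\|_p .
$$
Take positive parts, multiply by $1\wedge|z|$, and take norms in $L^p(K)$. $\square$

**Lemma 8.** If $(u_k)$ is bounded in $L^p$ and $\lim_{R\to\infty}\limsup_k\int_{|\xi|\ge R}|\hat v_k|^2=0$, then $(u_k)$ is precompact in $L^p_{\rm loc}$.

*Proof.* For fixed $R$, the inverse Fourier transforms of $1_{B_R}\hat v_k$ are uniformly bounded and uniformly Lipschitz. By Arzelà–Ascoli and the hypothesis, $(v_k)$ is totally bounded in $L^2(B)$ for each ball $B$. The map $v\mapsto|v|^{2/p}\operatorname{sgn}v$ is continuous from $L^2(B)$ to $L^p(B)$, which gives the claim. $\square$

### Sufficiency for $p>1$

Assume (C), and let $(u_k)$ have bounded norms and energies. Every subsequence has a further subsequence on which $M_k$ either tends to infinity or is bounded.

In the first case, Lemma 7 gives $\limsup_k\|u_k\|_{L^p(B_r)}\le Cm^{-1/p}$ for all $r$ and $m$. Hence $u_k\to0$ in $L^p_{\rm loc}$.

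In the second case, $\lim_R\liminf_k\Lambda_k(R)=\infty$. For $p\le2$, integrate (2) against $K_k$ and use (1):
$$
\Lambda_k(R)\int_{|\xi|\ge R}|\hat v_k|^2\le\int\Psi_k|\hat v_k|^2\le C_pF_k(u_k).
$$
For $p>2$, integrate (3) against $w\,dK_k$, with $w$ the maximizer in Lemma 6. Hölder's inequality gives
$$
\Lambda_k(R)^{2/p}\int_{|\xi|\ge R}|\hat v_k|^2\le C_p\|u_k\|_p^{p-2}F_k(u_k)^{2/p}.
$$
For either range of $p$, Lemma 8 applies.

### Necessity for $p\ge1$

Suppose (C) fails. Then there are $A<\infty$ and increasing indices $k_n$ with $M_{k_n}+\Lambda_{k_n}(n)<A$. Fix $n$. Choose $a_j$ and $|\xi_j|\ge n$ such that
$$
f(z)=\sum_ja_j|1-e^{i\xi_j\cdot z}|^2\qquad\text{satisfies}\qquad\int f^{p/2}dK_{k_n}\le A.
$$
Fix $0\le\varphi\in C_c^\infty(B_1)$ with $\int\varphi=1$. With independent standard Gaussian variables $\gamma_j,\gamma_j'$, put
$$
g(x)=\sum_j\sqrt{a_j}\,\big(\gamma_j\cos(\xi_j\cdot x)+\gamma_j'\sin(\xi_j\cdot x)\big),\qquad u=\varphi g .
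$$
The variables $g(x)$ and $\Delta_zg(x)$ are centered Gaussians with variances $1$ and $f(z)$. We have
$$
\Delta_zu=\varphi(\cdot+z)\Delta_zg+g\,\Delta_z\varphi,\qquad\|\Delta_z\varphi\|_p\le C(1\wedge|z|).
$$
Hence, with $C$ independent of $n$,
$$
\mathbb E\big[\|u\|_p^p+F_{k_n}(u)\big]\le C(1+A).\tag{7}
$$
Also $\mathbb E|\hat u(\eta)|^2=\frac12\sum_ja_j\big(|\hat\varphi(\eta-\xi_j)|^2+|\hat\varphi(\eta+\xi_j)|^2\big)$. Therefore
$$
\mathbb E\int_{|\eta|\le n/2}|\hat u|^2\le\varepsilon_n:=\int_{|\eta|\ge n/2}|\hat\varphi|^2,\qquad\varepsilon_n\to0.\tag{8}
$$
Finally, $\mathbb E\|u\|_1=\sqrt{2/\pi}$ and $\mathbb E\|u\|_1^2\le1$. The Paley–Zygmund inequality gives $\mathbb P(\|u\|_1\ge\frac13)\ge\frac1{2\pi}>\frac1{10}$.

By Markov's inequality applied to (7) and (8), some realization $u_n$ satisfies
$$
\|u_n\|_1\ge\tfrac13,\qquad\|u_n\|_p^p+F_{k_n}(u_n)\le20C(1+A),\qquad\int_{|\eta|\le n/2}|\hat u_n|^2\le20\varepsilon_n .
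$$
All the $u_n$ are supported in $B_1$. A subsequence converging in $L^p_{\rm loc}$ would converge in $L^1$, so its Fourier transforms would converge uniformly. The third estimate forces the limit to be zero, contradicting the first. So $(F_k)$ is not compact. $\square$

## 5. Proof of Theorem 1(a)–(c)

Let $\eta_\varepsilon$ be standard mollifiers. For $u\in L^p$, the number $\|\partial_\sigma(u*\eta_\varepsilon)\|_p$ is at most $\|\partial_\sigma u\|_p$, and it converges to that value by lower semicontinuity. Fatou's lemma gives
$$
D_\mu(u)=\lim_{\varepsilon\to0}D_\mu(u*\eta_\varepsilon)=\lim_{\varepsilon\to0}\int h_\mu\big(\nabla(u*\eta_\varepsilon)\big)dx.\tag{9}
$$
So $h_\mu$ determines $D_\mu$.

Conversely, $D_\mu|_{C_c^\infty}$ determines $h_\mu$. Indeed, for $0\ne\varphi\in C_c^\infty$, the quantity $D_\mu(t^{-1}\varphi\sin(t\,\xi\cdot x))$ tends to $c_p\|\varphi\|_p^ph_\mu(\xi)$ as $t\to\infty$, where $c_p$ is the mean of $|\cos|^p$.

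**Step 1: (i) implies (A).** This is due to [GS]; here is a short proof. Lemma 7, applied with $r=1$ and $m=2$ to a bump supported in $B_1$, gives $\limsup M_k<\infty$.

Take $0\ne\varphi\in C_c^\infty(B_{\delta/2})$ and put $\tilde\varphi=2^{N/p}\varphi(2\,\cdot)$. Then $D_\mu(\tilde\varphi)=2^pD_\mu(\varphi)$ and
$$
\|\Delta_z\tilde\varphi\|_p=\|\Delta_{2z}\varphi\|_p\le2\|\Delta_z\varphi\|_p.
$$
For $|z|\ge\delta$ we have $\|\Delta_z\tilde\varphi\|_p^p=\|\Delta_z\varphi\|_p^p=2\|\varphi\|_p^p$. Hence, for large $k$,
$$
2(2^p-1)\|\varphi\|_p^p\,K_k(\{|z|\ge\delta\})\le2^pF_k(\varphi)-F_k(\tilde\varphi)\to0 .
$$

**Step 2: (iii) implies (A).** We average the symbol, as in Lévy's continuity theorem. Each $\Psi_k^{1/p}$ is even, subadditive and lower semicontinuous. The closed sets $\{\xi:\Psi_k(\xi)\le n\text{ for all }k\ge n\}$ cover $\mathbb R^N$, so one of them has an interior point by Baire's theorem. By subadditivity, the $\Psi_k$ with $k$ large are uniformly bounded on bounded sets.

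Put
$$
a(z)=\int_{B_1}|1-e^{i\xi\cdot z}|^pd\xi,\qquad b(z)=2^pa(z)-a(2z).
$$
Both functions are continuous, positive for $z\ne0$, and have positive limits at infinity. For $b$, use that $|1-e^{2i\theta}|<2|1-e^{i\theta}|$ when $\theta\notin2\pi\mathbb Z$. Moreover, $a(z)\ge c(1\wedge|z|)^p$.

For large $k$ the integrals $\int a\,dK_k=\int_{B_1}\Psi_k$ are bounded. By bounded convergence and the homogeneity of $h_\mu$,
$$
\int b\,dK_k=\int_{B_1}\big(2^p\Psi_k(\xi)-\Psi_k(2\xi)\big)d\xi\to0 .
$$
These two facts give (A).

**Step 3: consequences of (A).** Push $(1\wedge|z|)^pK_k$ forward by $z\mapsto(z/|z|,|z|)$. By (A), every subsequence has a further subsequence along which these measures converge narrowly to some $\mu'\otimes\delta_0$. We call $\mu'$ an *angular limit*. We claim that, along this subsequence:

- $F_k\to D_{\mu'}$ pointwise on $\mathcal S^p$;
- $\liminf F_k(u_k)\ge D_{\mu'}(u)$ if $u_k,u\in L^p$ and $u_k\to u$ in $L^1_{\rm loc}$;
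- $\Psi_k\to h_{\mu'}$ locally uniformly.

If $\mu'=0$, then $M_k\to0$ and the claims are immediate. Otherwise, Skorokhod's representation theorem gives random vectors $Z_k$ with laws $M_k^{-1}(1\wedge|z|)^pK_k$ such that $Z_k\to0$ and $Z_k/|Z_k|\to\Sigma$ almost surely. Here $\Sigma$ has law $\mu'/\|\mu'\|$ and $M_k\to\|\mu'\|$. We have
$$
F_k(u)=M_k\,\mathbb E\frac{\|\Delta_{Z_k}u\|_p^p}{(1\wedge|Z_k|)^p}.
$$
If $u_k\to u$ in $L^1_{\rm loc}$, then almost surely $\Delta_{Z_k}u_k/|Z_k|\to\partial_\Sigma u$ in distributions. Lower semicontinuity of the norm and Fatou's lemma give the second claim.

If $u\in\mathcal S^p$, then $\|\Delta_zu\|_p\le\min\{2\|u\|_p,\ |z|\,\|\partial_{z/|z|}u\|_p\}$, and $\sigma\mapsto\|\partial_\sigma u\|_p$ is continuous. So the integrand is bounded and tends almost surely to $\|\partial_\Sigma u\|_p^p$. This gives the first claim. Bounded convergence likewise gives $\Psi_k(\xi_k)\to h_{\mu'}(\xi)$ whenever $\xi_k\to\xi$, which is the third.

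**Step 4: proof of (a).** Assume (i) or (iii). Then (A) holds, and by Step 3 every angular limit satisfies $h_{\mu'}=h_\mu$. By (9), also $D_{\mu'}=D_\mu$. So the three claims hold along the full sequence with limit $\mu$. Recovery sequences for any $u\in L^p$ come from (9) and a diagonal argument. Thus (ii) and (iii) hold. Clearly (ii) implies (i).

If $h_\mu>0$ on the sphere, (9) shows that $D_\mu$ is finite only on $\mathcal S^p$, so $(F_k)$ is coercive. If $h_\mu(e)=0$ for a unit vector $e$, then $\mu$ is supported in $e^\perp$. Write $x=te+x'$ with $x'\in e^\perp$, and take $u=f(t)\varphi(x')$ with $f\in L^p(\mathbb R)\setminus\mathcal S^p(\mathbb R)$ and $0\neq\varphi\in C_c^\infty(e^\perp)$. Then $D_\mu(u)<\infty$, and a recovery sequence for $u$ violates coercivity.

Finally, suppose $(F_k)$ is compact. Theorem 2, (A) and (1) give
$$
\lim_{k,|\xi|\to\infty}\Psi_k(\xi)=\infty.\tag{10}
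$$
Hence $h_\mu(\xi)\to\infty$ as $|\xi|\to\infty$, so $h_\mu>0$ on the sphere.

**Step 5: proof of (b) and (c).** Let $1<p\le2$. Under $\mathrm{BBM}(\mu)$, compactness is equivalent to (10), by Theorem 2 and (1). Since $\Psi_k\to h_\mu$ locally uniformly, (10) is equivalent to (U). Also, (U) implies (iii). This proves (b).

Let $p>2$ and assume $\mathrm{BBM}(\mu)$. Discard the finitely many $k$ with $M_k=\infty$. If weights as in (c) exist, Lemma 6 gives (C), and hence compactness.

Conversely, if $(F_k)$ is compact, choose $R_n$ with $\liminf_k\Lambda_k(R_n)^{2/p}>4^n$. Let $w_{k,n}$ be the maximizer in Lemma 6 for $K_k$ and $R_n$. Then $w_k=\sum_{n\ge1}2^{-n}w_{k,n}$ has norm at most one. The second integral in (c) exceeds $2^n$ when $|\xi|\ge R_n$ and $k$ is large. $\square$

**Remark.** After their Theorem 1.2, Gennaioli and Stefani ask whether their *maximal rank* condition is necessary for coercivity. The condition requires that disjoint cones around the vectors of a basis each retain a fixed amount of mass near the origin. It is necessary along a subsequence. Indeed, coercivity gives $h_{\mu'}>0$ on the sphere for any angular limit $\mu'$. So $\operatorname{supp}\mu'$ contains a basis, and small caps around its vectors have positive $\mu'$-measure.

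## 6. Plane waves do not suffice for $p>2$

We prove Theorem 1(d). The construction uses $k$ frequencies, each penalized by a different part of the kernel. Superposing them lowers the energy by a factor of order $k^{p/2-1}$.

Choose distinct primes $q_1,\dots,q_k\ge k$, and put $Q=q_1\cdots q_k$ and $L=k^{p/2-1}$. Define probability measures on $(0,1/k]$ as follows:

- for $1\le j\le k$, $\nu_j$ is uniform on $\{l/(kq_j):1\le l\le q_j\}$;
- $\nu_0$ is uniform on the interval $[1/(kQ),2/(kQ)]$.

Let
$$
\kappa=k^p\delta_{1/k}+L\sum_{j=0}^k\nu_j .
$$
Let $K_k^0$ be the sum of the images of $\kappa$ under $t\mapsto te_a$, $1\le a\le N$. Set $K_k=K_k^0*\eta*\eta$, where $\eta$ is an even smooth probability density and $\eta*\eta$ is supported in $B_{r_k}$. The radius $r_k<1/(kQ)$ is chosen below. Then $\rho_k=|z|^pK_k\in C_c^\infty$.

We have $kr_k\to0$ and $L(k+1)k^{-p}\to0$. Therefore $\Psi_k(\xi)\to\sum_a|\xi\cdot e_a|^p$, and $\mathrm{BBM}(\mu)$ holds with $\mu=\sum_a\delta_{e_a}$.

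**The symbol is large at all high frequencies.** Put $\chi_j(s)=\int e^{ist}d\nu_j(t)$ and
$$
\psi(s)=k^p|1-e^{is/k}|^p+L\sum_{j=0}^k|1-\chi_j(s)|^p .
$$
The characteristic function of $\eta*\eta$ takes values in $[0,1]$. For $b\in[0,1]$ and $|\zeta|\le1$,
$$
|1-\zeta|\le|1-b\zeta|+(1-b)\le2|1-b\zeta|.
$$
Jensen's inequality, applied to each component of $K_k$, thus gives $\Psi_k(\xi)\ge2^{-p}\sum_a\psi(\xi\cdot e_a)$.

Write $s=2\pi k(m+\theta)$ with $m\in\mathbb Z$ and $|\theta|\le\frac12$. The first term of $\psi(s)$ is at least $(4k|\theta|)^p$. There are three cases.

- If $m=0$, this bound equals $(2|s|/\pi)^p$.
- If $|\theta|\ge\frac1{20}$, it is at least $(k/5)^p\ge5^{-p}L$.
- Suppose $m\ne0$ and $|\theta|<\frac1{20}$. Then $\chi_j(2\pi km)=0$ for some $j$: take $j=0$ if $Q\mid m$, and otherwise take $j$ with $q_j\nmid m$. Hence $|\chi_j(s)|\le2\pi|\theta|<\frac12$, and $\psi(s)\ge2^{-p}L$.

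Consequently $\Psi_k(\xi)\ge c\min\{|\xi|^p,k^{p/2-1}\}$. This gives (10). Together with locally uniform convergence, it gives (U).

**A superposition has bounded energy.** Let $\xi_j=2\pi k(Q/q_j)e_1$, so that $|\xi_j|\ge k$. Put
$$
f(z)=\frac1k\sum_{j=1}^k|1-e^{i\xi_j\cdot z}|^2 .
$$
This function vanishes at $e_1/k$ and on the axes $\mathbb Re_a$ with $a\ge2$. If $t\in\operatorname{supp}\nu_j$ with $j\ge1$, only the $j$-th term of $f(te_1)$ can be nonzero, so $f(te_1)\le4/k$. If $t\in\operatorname{supp}\nu_0$, then $f(te_1)\le(4\pi/k)^2$. Hence
$$
\int f^{p/2}dK_k^0\le Lk(4/k)^{p/2}+L(4\pi/k)^p\le C_p .
$$
By continuity of $f$, we can choose $r_k$ so small that $\int f^{p/2}dK_k\le C_p+1$. Then $M_k+\Lambda_k(k)$ is bounded, so (C) fails. By Theorem 2, $(F_k)$ is not compact. $\square$

## 7. Proof of Theorem 3

**Part 1.** The number $\beta$ associated with $\tilde\rho_k$ is positive. So it suffices to show that $\beta>0$ implies compactness. For every $T$ there is $R_T$ such that $\rho_k(E_{\xi,T})\ge\beta/2$ whenever $k,|\xi|\ge R_T$. Let $k\ge R_T$.

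If $1<p\le2$, then (1) gives $\Lambda_k(R_T)\ge T^p\beta/2$.

If $p>2$, let $f=\sum_ja_j|1-e^{i\xi_j\cdot z}|^2$ be admissible for $\Lambda_k(R_T)$. Hölder's inequality gives
$$
\frac{T^2\beta}2\le\int\frac{f(z)}{|z|^2}\,d\rho_k\le\|\rho_k\|^{1-2/p}\Big(\int f^{p/2}dK_k\Big)^{2/p}.
$$
Since $T$ is arbitrary, (C) holds in both cases, and Theorem 2 applies.

If $p=1$, take $t=T|z|$ in (4) and integrate against $K_k$:
$$
\frac{T\beta}2\int_{|\xi|\ge R_T}|\hat v_k|^2\le T\int\rho_k(E_{\xi,T})|\hat v_k(\xi)|^2d\xi\le4F_k(u_k).
$$
Lemma 8 now gives compactness.

**Part 2.** Let $b>\beta$. There are $T$, increasing indices $k_n$ and frequencies $|\xi_n|\ge n$ with $\rho_{k_n}(E_{\xi_n,T})<b$. Restrict $\rho_{k_n}$ to the complement of $E_{\xi_n,T}$, and leave the other kernels unchanged. For the new kernels,
$$
\tilde M_{k_n}+\tilde\Psi_{k_n}(\xi_n)\le(1+T^p)\sup_k\|\rho_k\|.
$$
By (1), condition (C) fails, and the necessity part of Theorem 2 applies. $\square$

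**Examples.** Let $\vartheta$ be a probability measure on the closed unit ball whose projections under $y\mapsto e\cdot y$, $|e|=1$, have equi-integrable densities. Let $\vartheta_r$ be its image under $y\mapsto ry$. Suppose that
$$
\rho_k\ge\int\vartheta_r\,d\lambda_k(r),
$$
where $\lambda_k\ge0$ is a measure on $(0,\delta_k)$ and $\delta_k\to0$. Then $\beta\ge\liminf\|\lambda_k\|$.

Indeed, if $|y|\le1$ and $ry\notin E_{\xi,T}$, then $s=y\cdot\xi/|\xi|$ satisfies $|1-e^{ir|\xi|s}|\le Tr$. Such $s\in[-1,1]$ form a set of length at most $T(r+\pi/|\xi|)$. So $\vartheta_r(E_{\xi,T})\to1$ as $r\to0$ and $|\xi|\to\infty$.

Taking $\vartheta$ uniform on the sphere covers radial mollifiers for $N\ge2$. Taking $\vartheta$ with bounded density covers dilates of any nonzero integrable kernel. Theorem 3 shows that compactness in both cases survives arbitrary perturbations of sufficiently small total mass.

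## 8. Proof of Theorem 4

Compactness on $\Omega$ implies compactness of $(F_k)$, by restricting translates of $u_k$ to $\Omega$.

Conversely, assume $(F_k)$ is compact. Let $u_k$ have bounded norms and energies on $\Omega$, and extend these functions by zero. We pass to subsequences freely.

**Interior convergence.** For $\varphi\in C_c^\infty(\Omega)$, the bound $|\Delta_z\varphi|\le C(1\wedge|z|)$ gives
$$
F_k(\varphi u_k)\le C_\varphi\big(F_k^\Omega(u_k)+M_k\|u_k\|_p^p\big).
$$
Pairs with one point outside $\Omega$ are controlled by the second term, since $\varphi$ vanishes at that point. By compactness and a diagonal argument, $u_k\to u$ in $L^p_{\rm loc}(\Omega)$ for some $u\in L^p(\Omega)$. Extend $u$ by zero.

**Good increments.** Take an angular limit $\mu'$. By Theorem 1(a), its support contains a basis. Choose open caps $U_1,\dots,U_N$ around the basis vectors, so small that any choice of one point from each closure is a basis.

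For some $\delta_k\to0$, each set $\{|z|<\delta_k,\ z/|z|\in U_i\}$ has $\rho_k$-measure at least $c>0$ for large $k$. It therefore contains a point $z_k^i$ with
$$
\|\Delta_{z_k^i}u_k\|^p_{L^p(\Omega_{z_k^i})}\le c^{-1}|z_k^i|^pF_k^\Omega(u_k).\tag{11}
$$
The same holds for $-z_k^i$. We may assume $z_k^i/|z_k^i|\to\tau_i$, and then $\tau_1,\dots,\tau_N$ is a basis.

**Convergence at the boundary.** In the spirit of [P2], we move inward along these increments. Let $x_0\in\partial\Omega$ have inner normal $\mathbf n$. For some $i$, some sign and some $a>0$, the vectors $z_k=\pm z_k^i$ satisfy $z_k\cdot\mathbf n\ge a|z_k|$ for large $k$.

Near $x_0$, the boundary is a graph over $\mathbf n^\perp$ with Lipschitz constant at most $a/2$. Hence there is $r>0$ such that, with $V=\Omega\cap B_r(x_0)$,
$$
B_{at/4}\big(x+tz_k/|z_k|\big)\subset\Omega\qquad(x\in V,\ 0<t\le r).
$$
Fix $0<s<r/2$ and put $y_k=\lceil s/|z_k|\rceil z_k$, so that $s\le|y_k|\le2s$ for large $k$. Telescoping and (11) give $\|\Delta_{y_k}u_k\|_{L^p(V)}\le Cs$, with $C$ independent of $s$.

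The sets $V+y_k$ lie in a fixed compact subset of $\Omega$, on which $u_k\to u$. Therefore
$$
\limsup_k\|u_k-u\|_{L^p(V)}\le Cs+\sup_{|y|\le2s}\|\Delta_yu\|_p .
$$
Let $s\to0$, and cover $\partial\Omega$ by finitely many such balls. This proves $u_k\to u$ in $L^p(\Omega)$.

**The Poincaré inequality.** If it failed, then along a subsequence there would be $u_k$ of mean zero and norm one with $F_k^\Omega(u_k)\to0$. By the above, we may assume $u_k\to u$ in $L^p(\Omega)$. By (11), $\partial_{\tau_i}u=0$ in $\Omega$ for every $i$, so $u$ is constant. This is impossible for a function of mean zero and norm one. $\square$
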